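\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Asym}{\mathrm{Asym}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\Aherm}{\mathrm{Aherm}}
\newcommand{\Svar}{\mathrm{Svar}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Structure Varieties of Matrix Jordan Pairs\\ Classification by Factorization}
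\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent{\bf Abstract.}
We give an elementary proof of the Bertram--Bieliavsky classification of homotopes of classical
symmetric spaces. A homotopy is self-adjoint and does not raise the rank of matrices of minimal rank.
For rectangular and symmetric matrices, unique factorization of a single polynomial then determines it;
the skew-symmetric case reduces to the rectangular one. No theory of inner ideals and no previous
classification of involutions is used. The proof shows that one family, built on the Hodge star in
dimension four, has to be added to the original lists.

\medskip\noindent{\bf Subject classification.} 17C37, 15A86, 53C35.

\medskip\noindent{\bf Key words.} Jordan pair, homotope, structure variety, structural transformation,
rank-one preserver, Hodge star.}

\section*{Introduction}

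A \emph{Jordan pair of matrix type} consists of two spaces $V^+,V^-$ of rectangular, symmetric,
skew-symmetric or Hermitian matrices, with the product $T(X,Y,Z)=XYZ+ZYX$. Its \emph{structure variety}
$\Svar(V^+)$ is the set of real-linear maps $\alpha:V^+\to V^-$ such that
\begin{equation}\label{hom}
\alpha(X)\,Y\,\alpha(X)=\alpha\big(X\,\alpha(Y)\,X\big)\qquad (X,Y\in V^+).
\end{equation}
These maps are called \emph{homotopies}. Each gives a Jordan triple product
$T_\alpha(X,Y,Z)=T(X,\alpha Y,Z)$, its \emph{homotope}, and hence a symmetric space. Singular homotopies
give contractions of the classical symmetric spaces (\cite{Be08,BB1}).

The main theorem of Bertram and Bieliavsky (\cite{BB2}, Theorem 3.1) lists the solutions of (\ref{hom}).
Their proof, the only one known to us, combines three substantial results: the complementation theory of
Loos and Neher \cite{LN}, the classification of inner ideals, and the classification of invertible
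homotopies, which rests on work of Neher and is tabulated in \cite{Be00}. The present note contains:
\begin{enumerate}
\item a \emph{direct proof} for all pairs of matrix type (Theorem \ref{main}), using only linear algebra
and unique factorization of polynomials, and treating invertible and singular homotopies together;
\item a \emph{correction} of the statement: for skew-symmetric and for quaternionic Hermitian matrices
the original lists miss one family (Remark \ref{missing}), and a few printed formulas need repair
(Remark \ref{dictionary}).
\end{enumerate}

The idea is seen best for real rectangular matrices. Putting a matrix $X$ of rank one in (\ref{hom})
shows that $\alpha X$ has rank at most one, and also that $\alpha$ is self-adjoint. By the first fact, no
irreducible factor of the polynomial $w^t\alpha(xy^t)z$ contains both $z$ and $w$. By the second, none
contains both $x$ and $y$. So this polynomial is a product of two bilinear forms, which means that
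$\alpha X=AXB$ or $AX^tB$.

Reduction to matrices of minimal rank is the classical method for linear preserver problems; see
\cite{MM} for rectangular matrices, \cite{Cu} for symmetric tensors, and \cite{Ch,MW,We} for the
alternating case, where the exception in dimension four is well known. Vilms \cite{Vi} studied the related
problem of writing a symmetric operator on bivectors as $\Lambda^2L$. Factoring polynomial matrices of
rank one is also a standard device. Lemma \ref{elem}(1) and the block (Peirce) decomposition used below
are standard in Jordan theory (cf.\ \cite{Lo}). Self-adjointness of homotopies is proved by another
method in \cite{BB2}, Section 2.4, where the case of Jordan algebras is credited to Rivilis. We assume
none of these results. Our simplification is to impose the rank condition on a map and its adjoint at
once, which makes any injectivity hypothesis unnecessary.

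Section 1 derives the rank condition, Section 2 factorizes the maps that satisfy it, and Section 3 picks
out the homotopies.

\smallskip\noindent{\bf Notation.}
$\K$ is $\R$ or $\C$, and $\F\in\{\R,\C,\HH\}$ is the ring of matrix entries. The letter $\sigma$ denotes the
identity or, if $\F=\C$, possibly complex conjugation; it acts entrywise. We put $X^\dagger=\overline X{}^t$
and $x\wedge y=xy^t-yx^t$. In any even size, $J$ is block diagonal with blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\section{Structural transformations of matrix pairs}

\subsection{The pairs and their complexifications}\label{pairs}

The spaces $V^+$ under consideration are
$$
\begin{array}{lll}
\mbox{\emph{split}:}& M(p,q;\K),\ \Sym(n,\K),\ \Asym(n,\K), & \mbox{with } X^*:=X^t;\\
\mbox{\emph{non-split}:}& M(p,q;\HH),\ \Herm(n,\C),\ \Herm(n,\HH),\ \Aherm(n,\HH), & \mbox{with } X^*:=X^\dagger.
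\end{array}
$$
Here $\Aherm$ means skew-Hermitian, and always $V^-=(V^+)^*$. We call the pairs $M(p,q;\F)$
\emph{rectangular} and all others \emph{square}.

The complexification of a non-split pair is split. For $\Herm(n,\C)$ it is $M(n,n;\C)$. Quaternionic
matrices are identified, as usual, with the complex matrices of twice the size that are fixed by the
antilinear, multiplicative involution $\theta X=J\overline XJ^{-1}$. Their rank $\rk$ and determinant will
be those of these complex matrices. The complex-linear extension of $*$ is $X^*=JX^tJ^{-1}$. Therefore
\begin{equation}\label{J}
(X,Y)\mapsto (XJ,\,J^{-1}Y)
\end{equation}
identifies the complexified pairs $\Herm(n,\HH)$ and $\Aherm(n,\HH)$ with $\Asym(2n,\C)$ and
$\Sym(2n,\C)$, respectively. Note that $(AXA^*)J=A(XJ)A^t$.

\subsection{Definition and examples}\label{examples}

A \emph{structural transformation} (\cite{LN}) from a pair $V$ to a pair $V_1$ consists of real-linear maps
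$g:V^+\to V_1^+$ and $h:V_1^-\to V^-$ with
\begin{equation}\label{str}
g(X)\,Y\,g(X)=g\big(X\,h(Y)\,X\big),\qquad h(Y)\,X\,h(Y)=h\big(Y\,g(X)\,Y\big).
\end{equation}
We say that $g$ is \emph{structural} with \emph{partner} $h$. Structural maps can be composed, the partners
being composed in reverse order. By polarization they can also be complexified. A homotopy is a
structural map from $V$ to the opposite pair $(V^-,V^+)$ that is its own partner.

One sees at once that $X\mapsto AXB$ is structural with partner $Y\mapsto BYA$ (take $B=A^*$ for square
pairs), and that $X\mapsto -X$, $X^\sigma$, $X^*$ are structural, with partners given by the same formulas.

There is one more example. Write skew-symmetric matrices in blocks of sizes $2$ and $n-2$:
$$
[a,U,W]:=\begin{pmatrix}aJ&U\\-U^t&W\end{pmatrix}.
$$
On $V_0=\Asym(4,\K)$, resp.\ $V_0=\Herm(2,\HH)$, define a linear involution $\sharp$ by
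$$
[a,U,bJ]^\sharp=[-b,\,J^{-1}UJ,\,-aJ],\qquad\mbox{resp.}\qquad
\begin{pmatrix}a&v\\ \overline v&b\end{pmatrix}^\sharp=\begin{pmatrix}b&-v\\-\overline v&a\end{pmatrix}.
$$
The first is the Hodge star, up to sign. Multiplying out gives $ZZ^\sharp=N(Z)1$, where $N(Z)=\Pf Z$, resp.\
$N(Z)=ab-|v|^2=\Pf(ZJ)$. Hence the two maps correspond under (\ref{J}). Since $N(S^*ZS)=\det S\cdot N(Z)$,
we have for invertible $S$
\begin{equation}\label{sharp}
(S^*ZS)^\sharp=\det S\cdot S^{-1}Z^\sharp (S^*)^{-1}.
\end{equation}
For $S=X\in V_0$ we have $\det X=N(X)^2$, so this reads $(XZX)^\sharp=X^\sharp Z^\sharp X^\sharp$; by continuity
this holds for all $X\in V_0$. Taking $Z=Y^\sharp$, we see that $\sharp$ is a homotopy.

\subsection{Elements of minimal rank and the trace form}

For a split pair we use the non-degenerate form $\la X,Y\ra=\tr(XY)$, with an extra factor $\frac12$ for
$\Asym(n,\K)$, so that $\la x\wedge y,Y\ra=y^tYx$. Call an element of $V^\pm$ \emph{elementary} if it is a
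scalar multiple of some $xy^t$, $xx^t$ or $x\wedge y$, according to the type of the pair. This means rank
at most one, or at most two in the skew case.

\begin{lemma}\label{elem}
Let $V$ be split.
\begin{description}
\item[(1)] $X\in V^\pm$ is elementary if and only if $XV^\mp X\subset\K X$. In that case $XYX=\la X,Y\ra X$.
\item[(2)] If two real-linear maps on $V^\pm$ are non-zero, there is an elementary element at which neither
vanishes.
\end{description}
\end{lemma}

\begin{proof}
(1) For elementary $X$ the formula follows by multiplying out. Conversely, if $X\ne0$, there is an
elementary $Y$ with $XYX\neq0$. Then $XYX$ is elementary, and by hypothesis it is a multiple of $X$.

(2) The elements $xy^t$, resp.\ $xx^t$, $x\wedge y$ span $V^\pm$ over $\R$. Evaluated on them, a non-zero
real coordinate of either map is a non-zero polynomial in the real coordinates of the vectors. The
product of two such polynomials is non-zero.
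\end{proof}

\begin{prop}\label{rank}
Let $V$ be split and let $g:V^+\to V^-$ be non-zero and structural with partner $h$. Then $g$ and $h$ send
elementary elements to elementary elements, and for some $\sigma$ they are $\sigma$-linear and satisfy
\begin{equation}\label{adj}
\la gX,Y\ra=\la X,hY\ra^\sigma .
\end{equation}
\end{prop}

\begin{proof}
If $\K=\C$, write $g=g_1+g_2$ with $g_1$ linear and $g_2$ antilinear. Replace $X$ by $zX$, $z\in\C$, in the
first equation of (\ref{str}). The coefficient of $z\overline z$ gives $PYQ+QYP=0$, where $P=g_1X$, $Q=g_2X$.
For elementary $Y$, multiply by $Y$ and take the trace: this gives $\la P,Y\ra\la Q,Y\ra=0$. By Lemma
\ref{elem}(2), $P=0$ or $Q=0$ for each $X$, and then $g_1=0$ or $g_2=0$. So $g$ is $\sigma$-linear.

For elementary $X$, equation (\ref{str}) now reads $g(X)Yg(X)=\la X,hY\ra^\sigma g(X)$. By Lemma \ref{elem}(1),
$gX$ is elementary and
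$$
\big(\la gX,Y\ra-\la X,hY\ra^\sigma\big)\,gX=0 .
$$
For fixed $Y$, Lemma \ref{elem}(2) gives (\ref{adj}). Thus $h$ is non-zero and $\sigma$-linear, and the same
argument applies to $h$.
\end{proof}

Taking real parts in (\ref{adj}), after complexifying if the pair is non-split, we obtain:

\begin{cor}\label{partner}
For any pair of matrix type, a non-zero structural map $g:V^+\to V^-$ has only one partner, namely its
adjoint for the form $\operatorname{Re}\tr(XY)$.
\end{cor}

\section{Factorization: split pairs, uniqueness and real forms}

\subsection{Split pairs}

\begin{prop}\label{split}
Let $V$ be split and let $\beta:V^+\to V^-$ be non-zero and $\K$-linear. Assume that $\beta$ and its adjoint
$\beta'$ send elementary elements to elementary elements.
\begin{description}
\item[(1)] If $V^+=M(p,q;\K)$, then $\beta X=AXB$ or $\beta X=AX^tB$.
\item[(2)] If $V^+=\Sym(n,\K)$, then $\beta X=\pm AXA^t$.
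\item[(3)] If $V^+=\Asym(n,\K)$, then $\beta X=\pm AXA^t$ with $\rk A\ge3$, or
$\beta X=\pm C(D^tXD)^\sharp C^t$ with $C,D\in M(n,4;\K)$ of rank $4$, or the image of $\beta$ or of $\beta'$
lies in a space $u\wedge\K^n$.
\end{description}
\end{prop}

\begin{proof}
(1) The polynomial
$$
f(x,y,z,w)=w^t\beta(xy^t)z=y^t\beta'(zw^t)x
$$
is non-zero and linear in each of the four vectors. So each vector occurs in exactly one irreducible
factor, and it occurs linearly. Since $\beta(xy^t)$ has rank at most one,
$$
f(x,y,z,w)\,f(x,y,z',w')=f(x,y,z,w')\,f(x,y,z',w).
$$
An irreducible factor of $f(x,y,z,w)$ divides one of the two polynomials on the right, so it does not contain
both $z$ and $w$. Using $\beta'$, it does not contain both $x$ and $y$. The factors can therefore be grouped as
$f=(w^tAx)(y^tBz)$ or as $f=(w^tAy)(x^tBz)$. These are the two asserted forms.

\smallskip
(2) Put $f(x,z)=z^t\beta(xx^t)z=x^t\beta'(zz^t)x$, a non-zero polynomial. The rank condition gives
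$$
f(x,z)\,f(x,z')=\big(z^t\beta(xx^t)z'\big)^2 .
$$
An irreducible factor of $f(x,z)$ that contains $z$ does not divide $f(x,z')$, so its multiplicity is even.
Using $\beta'$, the same holds for the factors that contain $x$. Hence $f=\pm(z^tAx)^2$, that is,
$\beta X=\pm AXA^t$.

\smallskip
(3) \emph{Normalization.} Let $E=[1,0,0]$, so that $\la E,E\ra=-1$. If $X=x\wedge y$ and $Y$ are elementary and
$\la X,Y\ra=-1$, then $X=LEL^t$ and $L^tYL=E$ for some invertible $L$: take as its columns $x$, $y$ and a basis
of $\ker Y$. Choose elementary $X_0,Y_0$ with $\la\beta X_0,Y_0\ra=-1$, and take such matrices $L$ for
$(X_0,\beta'Y_0)$ and $M$ for $(Y_0,\beta X_0)$. The assertion is unchanged if we replace $\beta$ by
$X\mapsto M^t\beta(LXL^t)M$. We may therefore assume that $\beta E=\beta'E=E$. Then $\beta$ and $\beta'$ preserve
the coordinate $a=-\la [a,U,W],E\ra$.

\emph{Reduction to the block $U$.} Write
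$$
\beta[0,U,0]=[0,\varphi U,\psi U],\qquad \beta[0,0,W]=[0,\chi W,\omega W].
$$
The matrix $[1,U,W]$ has rank two if and only if its Schur complement vanishes, that is,
$W=\kappa(U):=U^tJU$. Applying $\beta$ to $[1,sU,s^2\kappa(U)]$, we get for all $s\in\K$
$$
s\,\psi U+s^2\omega\kappa(U)=\kappa\big(s\,\varphi U+s^2\chi\kappa(U)\big).
$$
The coefficients of $s$ and $s^2$ give $\psi=0$ and $\omega\kappa(U)=\kappa(\varphi U)$. The three blocks are
mutually orthogonal, so the equation $\psi=0$ for $\beta'$ says that $\chi=0$ for $\beta$. Thus
\begin{equation}\label{blocks}
\beta[a,U,W]=[a,\varphi U,\omega W],\qquad \omega\kappa(U)=\kappa(\varphi U).
\end{equation}
As $\kappa(U)$ is the wedge product of the two rows of $U$, these matrices span $\Asym(n-2,\K)$. So $\varphi$
determines $\beta$. Moreover, $[0,U,0]$ is elementary if and only if $\rk U\le1$. Hence part (1) applies to
$U\mapsto(\varphi U)^t$ and gives $\varphi U=PUQ$ or $\varphi U=PU^tQ$. If $\varphi=0$ we take $P=0$.

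\emph{Reading off $\beta$.} If $\rk P\le1$, the columns of all $\varphi U$ lie on one line $\K u\subset\K^2\subset\K^n$.
Then $\omega=0$, and the image of $\beta$ lies in $u\wedge\K^n$. So let $\rk P=2$.

If $\varphi U=PUQ$, put $d=\det P$. Then (\ref{blocks}) gives $\omega W=d\,Q^tWQ$. Hence
$\beta X=d^{-1}AXA^t$ with $A=\diag(P,d\,Q^t)$, which has rank at least $3$. Rescaling $A$ turns $d^{-1}$ into a
sign.

If $\varphi U=PU^tQ$, the corresponding map for $\beta'$ is $U\mapsto QU^tP$, so we may also assume $\rk Q=2$.
Both $\kappa(PU^t)$ and $P\kappa(U)P^t$ equal $\det(PU^t)J$, so $\omega W=Q^tPWP^tQ$. Hence
$\beta X=C\,\tau(D^tXD)\,C^t$, where
$$
C=\diag(1_2,Q^t),\qquad D=\diag(1_2,P^t),\qquad \tau[a,U,bJ]=[a,U^t,bJ].
$$
Finally $\tau Z=-RZ^\sharp R^t$ with $R=\left(\begin{smallmatrix}0&J\\J&0\end{smallmatrix}\right)$, and we
replace $C$ by $CR$.
\end{proof}

\subsection{Uniqueness of the factors}

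\begin{lemma}\label{unique}
Let $X$ range over $V^+$, and let $A,B$ be non-zero matrices over $\F$.
\begin{description}
\item[(1)] If $V$ is rectangular and $A_1XB_1=AXB$, then $A_1=\lambda A$ and $B_1=\lambda^{-1}B$ with $\lambda$ in
the centre of $\F$.
\item[(2)] Let $V$ be square and $A_1XA_1^*=c\,AXA^*$ with central $c\ne0$. For $\Asym(n,\K)$ and
$\Herm(n,\HH)$ assume $\rk A\geq3$. Then $A_1=\lambda A$ with central $\lambda$ and $\lambda\lambda^*=c$.
\end{description}
\end{lemma}

\begin{proof}
By complexification we may assume that $V$ is split, since a complex factor of proportionality between
non-zero quaternionic matrices is real. (Part (2) for $\Herm(n,\C)$ becomes a case of (1).) For (1), use
$(w^tA_1x)(y^tB_1z)=(w^tAx)(y^tBz)$. For symmetric matrices, use $(z^tA_1x)^2=c(z^tAx)^2$.

In the skew case, $A_1x\wedge A_1y=c\,Ax\wedge Ay$. If $Ax\neq0$, choose $y,y'$ with $Ax,Ay,Ay'$ independent.
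Then $A_1x$ lies in the span of $Ax,Ay$ and in that of $Ax,Ay'$, so $A_1x=\lambda(x)Ax$. Additivity gives
$\lambda(x)=\lambda(x+y)=\lambda(y)$ whenever $Ax,Ay$ are independent. Hence $\lambda$ is constant outside
$\ker A$, and $A_1=\lambda A$.
\end{proof}

\subsection{All pairs of matrix type}

Composing the examples of Section \ref{examples}, we obtain four kinds of structural maps $V^+\to V^-$:
$$
\begin{array}{llll}
&\mbox{pair}& g(X)&\mbox{partner } h(Y)\\ \hline
\mbox{(a)}&\mbox{rectangular}& AX^\sigma B& (BYA)^\sigma\\
\mbox{(b)}&\mbox{rectangular}& AX^{\sigma*}B& (BYA)^{\sigma*}\\
\mbox{(c)}&\mbox{square}& \pm AX^\sigma A^*& \pm(A^*YA)^\sigma\\
\mbox{(d)}&\Asym(n,\K),\ \Herm(n,\HH)& \pm C(D^*X^\sigma D)^\sharp C^*& \pm\big(D(C^*YC)^\sharp D^*\big)^\sigma
\end{array}
$$
In (d), $C,D\in M(n,m;\F)$, where $m=4$ for $\F=\K$ and $m=2$ for $\F=\HH$. On the two pairs in row (d), call a
structural map \emph{thin} if its image, or that of its partner, lies in a space $u\wedge\K^n$, resp.\
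$\R uu^*$ with $u\in\HH^n$.

\begin{prop}\label{all}
Every non-zero structural map $g:V^+\to V^-$ that is not thin has one of the forms {\rm(a)--(d)}. For
$\Asym(n,\K)$ and $\Herm(n,\HH)$ we can take $\rk A\ge3$ in {\rm(c)} and $\rk C=\rk D=4$ in {\rm(d)}.
\end{prop}

\begin{proof}
For a split pair, Proposition \ref{rank} allows us to apply Proposition \ref{split} to $\beta X=g(X^\sigma)$,
whose adjoint is $Y\mapsto(hY)^\sigma$. For a non-split pair we apply it to the complexification $g_\C$.

On $\Herm(n,\C)$ we have $X^t=\overline X$, so $gX=AX^\sigma B$. The values are Hermitian, so
$AZB=B^\dagger ZA^\dagger$ for Hermitian $Z$, hence for all $Z$. By Lemma \ref{unique}, $B=cA^\dagger$, and $c$ is
real because $g(1)$ is Hermitian. This is (c).

Let $\F=\HH$. If $g_\C$ is thin, the non-zero values of $g$ (or of $h$) are Hermitian matrices whose column
spaces are quaternionic lines through one fixed non-zero vector $u$. So they lie in $\R uu^*$, and $g$ is thin.
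Otherwise, translating by (\ref{J}) for square pairs, $g_\C$ has one of the forms (a)--(d) with $\sigma=\id$
and complex coefficient matrices of the stated ranks. Since $g_\C$ commutes with $\theta$, applying $\theta$
to all the coefficients does not change the map.

In case (d), the column space of $C$ is spanned by the columns of the values of $g_\C$. It thus equals that
of $\theta C$, and is a quaternionic plane. So $C=C_1S$ with $C_1$ quaternionic and $S$ invertible. By
(\ref{sharp}) we can absorb $S$ into $D$, and so assume $\theta C=C$.

Now Lemma \ref{unique} shows in every case that $\theta$ multiplies each of the remaining coefficients $A$,
$B$, $D$ by a scalar. An antilinear involution of a complex line has a non-zero fixed vector, so each
coefficient is a multiple of a quaternionic matrix. Hence $g_\C=c\,g_0$, where $g_0$ has the same form with
quaternionic coefficients. Both maps commute with $\theta$, so $c$ is real, and we absorb it up to sign.
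\end{proof}

\section{Classification}

\subsection{The structure group}\label{group}

The \emph{structure group} consists of the invertible structural transformations $(g,h)$ from $V$ to itself.
It acts on $\Svar(V^+)$ by $\alpha\mapsto h\alpha g$, and by (\ref{str}) the map $g$ is an isomorphism from
$T_{h\alpha g}$ to $T_\alpha$. Let $G$ be its \emph{natural} subgroup, generated by
$$
X\mapsto PXQ\ \mbox{ (rectangular pairs)},\qquad X\mapsto\pm P^*XP\ \mbox{ (square pairs)}
$$
with $P,Q$ invertible, by complex conjugation if $\F=\C$, and by $X\mapsto X^*$ on $M(p,p;\F)$.

To compare the two groups, apply Proposition \ref{all} to $X\mapsto(gX)^*$. A bijective map of the form
(a)--(d) provided there has invertible coefficients. A thin bijection exists only for $\Asym(2,\K)$ and
$\Herm(1,\HH)$, where it is $X\mapsto cX^\sigma$. So $G$ is the whole structure group, except that $\sharp$ must be
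adjoined for $\Asym(4,\K)$ and $\Herm(2,\HH)$. There $G$ has index at most two, by (\ref{sharp}).

\subsection{Structure varieties of the pairs of matrix type}

\begin{thm}\label{main}
For every Jordan pair of matrix type, $\Svar(V^+)$ consists exactly of the following maps, where all
parameters have entries in $\F$ and $\delta=\pm1$:
$$
\begin{array}{llll}
&\mbox{\rm pair}&\alpha(X)&\mbox{\rm parameters}\\ \hline
\mathrm{I}& M(p,q;\F)&\pm AX^\sigma A^\sigma& A\in M(q,p;\F)\\
\mathrm{II}& M(p,q;\F)& AX^{\sigma*}B& A^{\sigma*}=\delta A,\ \ B^{\sigma*}=\delta B\\
\mathrm{III}&\mbox{\rm all square pairs}&\pm AX^\sigma A^*& A^{\sigma*}=\delta A\\
\mathrm{IV}&\Asym(n,\K)& u\wedge A(Xu)^\sigma& u\in\K^n,\ \ A^{\sigma*}=A\\
\mathrm{V}&\Asym(n,\K),\ \Herm(n,\HH)&\pm C\big(S^*(C^*XC)^\sigma S\big)^\sharp C^*& C\in M(n,m;\F),\ S\in\GL(m,\F),\\
&&& SS^\sigma=\mu1,\ \det S=\mu^2,\ \mu\mbox{ \rm central}
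\end{array}
$$
Each row is equivariant for the natural action of $G$ on its parameters. In particular, parameters in one
orbit give isomorphic homotopes, and representatives of the orbits give all homotopes up to isomorphism.
\end{thm}

\begin{proof}
\emph{The listed maps are homotopies.} In rows I--III, the map has the form (a), (b) or (c) and equals the
partner displayed there.

In row IV, the condition on $A$ says that $\la\alpha X,Y\ra=(Yu)^tA(Xu)^\sigma$ equals $\la X,\alpha Y\ra^\sigma$.
For $Z=u\wedge w$ we have $XZXu=\la X,Z\ra Xu$, because $u^tXu=0$. Since $\alpha X$ is elementary,
$$
\alpha\big(X\alpha(Y)X\big)=\la X,\alpha Y\ra^\sigma\,\alpha X=\la\alpha X,Y\ra\,\alpha X=\alpha(X)Y\alpha(X).
$$

Row V is (d) with $D=C^\sigma S$. Put $Z=C^*XC$. For any invertible $S$, the map and its partner are
$\pm C(S^*Z^\sigma S)^\sharp C^*$ and $\pm C(SZ^\sharp S^*)^\sigma C^*$. By (\ref{sharp}), they agree if
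\begin{equation}\label{S}
(SS^\sigma)\,Y\,(SS^\sigma)^*=\det S\cdot Y\qquad\mbox{for all }Y\in V_0,
\end{equation}
and this condition is also necessary when $\rk C=4$. By Lemma \ref{unique}, (\ref{S}) is equivalent to the
stated conditions on $S$.

\smallskip
\emph{The list is complete.} Let $\alpha\ne0$ be a homotopy, and assume first that it is not thin. By
Proposition \ref{all} it has one of the forms (a)--(d). By Corollary \ref{partner} it equals the displayed
partner. We compare the two expressions using Lemma \ref{unique}.

(a) We get $B^\sigma=\lambda A$ and $B=\lambda A^\sigma$. Hence $\lambda=\lambda^\sigma$, so that
$\lambda=\pm\nu\nu^\sigma$ with central $\nu$. Replacing $A$ by $\nu A$ gives row I.

(b) We get $A^{\sigma*}=\lambda A$ and $B^{\sigma*}=\lambda^{-1}B$, hence $\lambda\lambda^{\sigma*}=1$. So
$\lambda=\pm1$ unless $\sigma$ is complex conjugation. In that case $|\lambda|=1$, and replacing $(A,B)$ by
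$(\nu A,\nu^{-1}B)$ with $\nu^2=\lambda$ makes $\lambda=1$. This is row II.

(c) We get $A^{\sigma*}=\lambda A$ with $\lambda\lambda^*=1$, and again $\lambda\lambda^{\sigma*}=1$. So
$\lambda=\pm1$ unless $V^+=\Herm(n,\C)$ and $\sigma=\id$. In that case, replacing $A$ by $\nu A$ with
$\nu^2=\lambda$ leaves $\alpha$ unchanged and makes $\lambda=1$. This is row III.

(d) The column spaces of $C$ and $D^\sigma$ are both spanned by the columns of the values of $\alpha$. So
$D=C^\sigma S$ with $S$ invertible, and (\ref{S}) holds. This is row V.

Now let $\alpha$ be thin. If its image lies in $u\wedge\K^n$, then $\la\alpha X,Y\ra$ vanishes when $Yu=0$, and
by (\ref{adj}) also when $Xu=0$. So it comes from a $\sigma$-Hermitian form on the subspace $V^+u$ of $\K^n$.
Extending that form to $\K^n$, we get $\la\alpha X,Y\ra=(Yu)^tA(Xu)^\sigma$ with $A^{\sigma*}=A$. This is row IV.
If the image is $\R uu^*$, self-adjointness gives $\alpha X=c\,(u^*Xu)\,uu^*$ with real $c$. This is row III with
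$A=|c|^{1/2}uu^*$.

\smallskip
\emph{Equivariance.} Substitution in $h\alpha g$ shows that the generators of $G$ act on the parameters as
follows:
$$
\begin{array}{llll}
X\mapsto PXQ: & \mathrm{I}:\ QAP^\sigma, & \mathrm{II}:\ (QAQ^{\sigma*},\,P^{\sigma*}BP);\\
X\mapsto X^*: & \mathrm{I}:\ A^{\sigma*}, & \mathrm{II}:\ (B^*,A^*);\\
X\mapsto\pm P^*XP: & \mathrm{III}:\ PAP^{\sigma*}, & \mathrm{IV}:\ (Pu,\,PAP^{\sigma*}), & \mathrm{V}:\ (PC,S).
\end{array}
$$
Complex conjugation conjugates all the parameters.
\end{proof}

\subsection{Comparison with the original lists}

\begin{rmk}\label{dictionary}
Rows I--IV are the lists of \cite{BB2}, Theorem 3.1, where a primed label denotes the opposite sign:
\begin{center}
\begin{tabular}{ll}
row & labels in \cite{BB2}\\ \hline
I & 1.a, 1.A, 1.3.a\\
II & 1.b, 1.c, 1.B, 1.3.b, 1.3.c\\
III & 2.a, 2.b, 2.A, 3.a, 3.b, 3.A, and tables 4.1, 4.2, 4.3\\
IV & 3.c, 3.B
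\end{tabular}
\end{center}
Over $\C$, multiplication by $\pm i$ exchanges Hermitian and skew-Hermitian parameters, so only one kind is
listed there. The involution $\widetilde\lambda=j\overline\lambda j^{-1}$ of $\HH$ used there satisfies
$\widetilde X^t=jX^\dagger j^{-1}$. Hence 1.3.c is row II with $\delta=-1$, and $(X,Y)\mapsto(Xj,j^{-1}Y)$
identifies the pair $\Herm(n,\widetilde\HH)$ with $\Aherm(n,\HH)$. Row IV expands to
$-(\Pi X^\sigma A^t+AX^\sigma\Pi^t)$ with $\Pi=u(u^\sigma)^t$.

As printed, and with conjugation read entrywise, the formulas 2.A, 3.A, 3.B, 4.2.b and 4.3.b do not in
general take values in $V^-$. In the first three, the factors to the right of $\overline X$ should be
transposed. The last two should be row III with $\delta=-1$ on $\Herm(n,\HH)$ and with $\delta=1$ on
$\Aherm(n,\HH)$.
\end{rmk}

\begin{rmk}\label{missing}
Row V is absent from \cite{BB2}, and it cannot be omitted. On $\Asym(n,\K)$ with $n\ge4$, take $\sigma=\id$,
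$S=1$, and for $C$ the first four columns of the unit matrix. This homotopy maps $e_1\wedge\K^n$ onto the span
of $e_2\wedge e_3$, $e_2\wedge e_4$, $e_3\wedge e_4$, which lies in no space $u\wedge\K^n$. But the maps of rows III
and IV send $e_1\wedge\K^n$ into $Ae_1\wedge\K^n$ and $u\wedge\K^n$, respectively. By complexification, the same
example works for $\Herm(n,\HH)$ with $n\ge2$.

The proof in \cite{BB2} obtains the invertible homotopies of an inner ideal from signatures, standard skew
matrices and complex conjugation. These do not suffice when the inner ideal is $\Asym(4,\K)$ or
$\Herm(2,\HH)$, because of the additional symmetry $\sharp$. By Theorem \ref{main}, nothing else is missing.
\end{rmk}

\end{document}
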